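# Two charts and one residue: a short proof that moduli of irregular parabolic connections are smooth and symplectic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inaba and Saito proved that the moduli space of stable unramified irregular parabolic connections is smooth over the space of exponents and carries a relative symplectic form. We give a direct proof of the full theorem. A parabolic connection is a solution of one matrix equation on the overlap of two affine open sets. The only obstruction to lifting a solution is the Fuchs relation. One Lagrangian subspace gives both the dimension and nondegeneracy. The exterior derivative of the 2-form is the residue of an exact differential, and so vanishes.

## 1. Introduction

### The theorem

All schemes are of finite type over $\mathbb C$. Fix the following data:

- a smooth projective family $X\to B$ of connected curves of genus $g$;
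- a relative effective Cartier divisor $D\subset X$ of degree $m$;
- integers $r\ge1$ and $d$, and sections $\nu_0,\dots,\nu_{r-1}$ of $\Omega^1_{X/B}(D)|_D$ satisfying the Fuchs relation

$$d+\sum_j\operatorname{res}_D\nu_j=0.\tag{1}$$

Here $\operatorname{res}_D$ is the total residue along $D$. For a $B$-scheme $T$ we write $\Omega=\Omega^1_{X_T/T}$ and keep the letters $D,\nu_j$ for their pullbacks.

A *parabolic connection over $T$* consists of a vector bundle $E$ on $X_T$ of rank $r$ and degree $d$, a relative connection $\nabla:E\to E\otimes\Omega(D)$, and a flag $E|_D=l_0\supset\dots\supset l_r=0$. The quotients $l_j/l_{j+1}$ must be line bundles on $D$, and we require
$$(\nabla|_D-\nu_j)\,l_j\subset l_{j+1}\otimes\Omega(D).$$
A parabolic connection over a point is *simple* if its endomorphisms are scalars.

Fix a class of simple parabolic connections. A *moduli scheme* for it is a $B$-scheme $M$ representing the étale sheafification of the functor of isomorphism classes of families with fibres in the class. Thus the points of $M$ over an Artin local ring are isomorphism classes of families, and $M$ has an étale-locally unique universal family on an étale cover.

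**Theorem.** *Such a scheme $M$ is smooth over $B$, of relative dimension*
$$2r^2(g-1)+m\,r(r-1)+2 .$$
*It carries a canonical closed nondegenerate form $\omega\in H^0(M,\Omega^2_{M/B})$.*

Take $D=\sum m_it_i$, let $B$ be the scheme of all exponents over any base of pointed curves, and take the class of $\boldsymbol\alpha$-stable objects. Then $M$ is the scheme $M^{\boldsymbol\alpha}_{D/\mathcal C/S}(r,d,(m_i))$ of Inaba and Saito, and the Theorem is their main theorem [IS, Theorems 2.2 and 4.1].

The exponents need not be generic, and $B$ need not be reduced. The poles may collide, so the smoothness assertion of [IS, Theorem 3.1] is included too.

The main theorem of [IS] presupposes that the moduli scheme exists. So that nothing here rests on [IS], the Appendix deduces its existence from Simpson's general theorem.

### Earlier proofs

In [IS], smoothness is proved by mapping to the rank one moduli space and killing a trace-free obstruction class in hypercohomology. The dimension comes from a spectral sequence, nondegeneracy from the five lemma, and skew-symmetry from second-order obstructions. For closedness, the authors build a second moduli space over a product of Hilbert schemes, in which the poles split, and prove it smooth. They then invoke Inaba's theorem for logarithmic connections [In, Proposition 7.3].

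Later treatments also obtain closedness by reduction. For framed logarithmic connections, [BIKS] reduces it to Goldman's theorem through the Riemann–Hilbert map, or in low genus to [In]. The recent extension by Inaba and Komyo to ramified $\lambda$-connections [IK] reduces it, by unfolding, to the unramified case.

There are other approaches in neighbouring settings. Boalch [Bo] and Biquard–Boalch [BB] use gauge theory, under genericity assumptions on the polar parts. Krichever [Kr] gives a residue formula on an open set of Tyurin parameters. The paper [BIKMS] derives symplectic forms on moduli of framed connections from the cotangent bundle of a loop group, for a semisimple simply connected group and a fixed curve. Shifted symplectic geometry [PTVV] provides general machinery for such forms.

### What is new

The contribution is the proof in §§2–5. It works at every point of $M$ and over the given base. Its inputs are residues, Serre duality and Riemann–Roch on curves, and the infinitesimal criterion for smoothness. It needs no auxiliary moduli space, hypercohomology, degeneration of poles or Riemann–Hilbert correspondence, and no previously known case of the theorem. In particular, the whole reduction used for closedness is replaced by the single computation (9).

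The dual sheaves $P,N$ below and the pairing they define are standard; see [BR] and [IS]. Describing connections by transition matrices is classical; compare [Hu] and [BIKMS]. The use of the two Maurer–Cartan forms and of $\operatorname{tr}\theta^3$ is modelled on loop group and quasi-Hamiltonian calculations such as those of [AMM].

## 2. One matrix equation

We may assume that $B$ is affine. Let $T=\operatorname{Spec}R$ be a $B$-scheme.

### Residues

Let $X_T=U\cup V$ with $U,V$ affine open, and put $W=U\cap V$. The trace map of the curve gives an $R$-linear map
$$\operatorname{Res}:\Gamma(W,\Omega)\longrightarrow H^1(X_T,\Omega)\longrightarrow R .$$
We use its standard properties [Ha, Ch. VII], [Co, App. B]:

- It commutes with base change and with shrinking the cover.
- It kills forms that are regular on $U$ or on $V$.
- If $R$ is Artin local, it is the sum, over the points outside $V$, of the coefficient of $\mathrm dz/z$ in the Laurent expansion in $R((z))\,\mathrm dz$.

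It follows that $\operatorname{Res}\,\mathrm df=0$ for every $R$, since this can be checked in the Artin local quotients of $R$.

A vector field $\xi$ on $T/B$ acts on functions and relative forms on $X\times_BT$ through the second factor, commuting with $\mathrm d$. On $H^1(X_T,\Omega)=H^1(X,\Omega^1_{X/B})\otimes R$ it acts as $1\otimes\xi$. Hence $\xi$ commutes with $\operatorname{Res}$.

### Charts

Let $(E,\nabla,l)$ be a parabolic connection over $T$. A local frame $(e_0,\dots,e_{r-1})$ of $E$ is *adapted* if $e_j|_D\in l_j$ for all $j$. A *chart* is a cover $U,V$ as above with $V\cap D=\emptyset$, together with an adapted frame $e$ on $U$ and a frame $e'$ on $V$.

**Lemma 1.** *Let $t\in T$ be a closed point, and let $Y\subset X_t$ and $Z\subset X_t\setminus D$ be finite sets of closed points. After shrinking $T$ around $t$, there is a chart with $Y\subset U$ and $Z\subset V$.*

*Proof.* Any finite set of closed points of $X_T$ has an affine neighbourhood. On it, the Chinese remainder theorem gives sections $e_j$ with $e_j|_D\in l_j$ that form a basis at each of the points. They form an adapted frame on a smaller affine neighbourhood, which can be taken to avoid $D$ if the points do.

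Apply this to $Z$, enlarged to be nonempty, to get $V$. Apply it to the finite set $Y\cup(X_t\setminus V)$ to get $U$. Then $U\cup V\supset X_t$, so by properness $U\cup V=X_T$ after shrinking $T$. ∎

In a chart, write $e'=eh$, and let $A_U,A_V$ be the connection matrices. Then
$$A_U|_D\ \text{ is lower triangular with diagonal }(\nu_0,\dots,\nu_{r-1}),\tag{2}$$
and on $W$ we have
$$\Phi:=hA_Vh^{-1}-A_U-\mathrm dh\,h^{-1}=0.\tag{3}$$
Conversely, matrices $h,A_U,A_V$ satisfying (2) and (3) glue to a parabolic connection, provided the resulting bundle has degree $d$.

### Linearization

Let $P\subset\mathcal End\,E$ be the sheaf of endomorphisms that preserve the flag. Let $N\subset\mathcal End\,E\otimes\Omega(D)$ consist of the sections that send each $l_j$ into $l_{j+1}\otimes\Omega(D)$. In an adapted frame, these are the matrices that are respectively lower triangular and strictly lower triangular on $D$. Inspecting the entries gives three facts:

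- The trace pairing identifies $N$ with $P^\vee\otimes\Omega$.
- The degree of $P$ is $-m\,r(r-1)/2$.
- The operator $\nabla x=\mathrm dx+[A_U,x]$ maps $P$ to $N$.

For $x\in P(W)$ and $a\in N(W)$, put $\langle x,a\rangle=\operatorname{Res}\operatorname{tr}(xa)$. This vanishes if $x$ and $a$ both extend to $U$, or both extend to $V$. Since $\operatorname{Res}\,\mathrm d\operatorname{tr}(xy)=0$, we also have
$$\langle x,\nabla y\rangle=-\langle y,\nabla x\rangle.\tag{4}$$

Take $u\in P(W)$, $a\in N(U)$ and $b\in N(V)$. Write $u,a$ in the frame $e$ and $b$ in the frame $e'$. For $\epsilon^2=0$, the substitution
$$(h,A_U,A_V)\longmapsto\big((1+\epsilon u)h,\ A_U+\epsilon a,\ A_V+\epsilon b\big)\tag{5}$$
preserves (2). It adds to $\Phi$ the matrix $\epsilon\,(hbh^{-1}-a-\mathrm du+[u,A_U+\Phi])$. So whenever $\epsilon\Phi=0$,
$$\Phi\ \text{ changes by }\ \epsilon\,(b-a-\nabla u).\tag{6}$$

Call $(u,a,b)$ a *cocycle* if $b-a=\nabla u$. Multiplying the frames by $1+\epsilon x$ and $1+\epsilon y$, where $x\in P(U)$ and $y\in P(V)$, adds to $(u,a,b)$ the cocycle
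$$(y-x,\ \nabla x,\ \nabla y).$$
We call such cocycles *trivial*.

## 3. Smoothness

Fix a closed point $(E,\nabla,l)$ of $M$, on the curve $C$. The operator $\nabla:P\to N$ induces maps $\nabla_i:H^i(P)\to H^i(N)$ for $i=0,1$. Put $L=\operatorname{coker}\nabla_0$.

**Lemma 2.** *In any chart the following hold.*

(a) *If $\phi\in N(W)$ and $\operatorname{Res}\operatorname{tr}\phi=0$, then $\phi=\nabla u+a-b$ for some $u\in P(W)$, $a\in N(U)$, $b\in N(V)$.*

(b) *The pairing $\langle\,,\rangle$ identifies $\ker\nabla_1$ with $L^*$, and $\dim L=1-\chi(P)$.*

*Proof.* By Serre duality, $\langle\,,\rangle$ makes $H^1(P)$ dual to $H^0(N)$, and $H^1(N)$ dual to $H^0(P)$. By (4), $\nabla_1$ is minus the transpose of $\nabla_0$. Simplicity says that $\ker\nabla_0=\mathbb C\cdot\mathrm{id}$.

So the image of $\nabla_1$ is the annihilator of $\mathrm{id}$, which is (a). The kernel of $\nabla_1$ is $L^*$. Finally, $\dim L=h^0(N)-h^0(P)+1=1-\chi(P)$. ∎

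We now apply the infinitesimal criterion [EGA, 17.14.2]. Let $R'\to R$ be a surjection of Artin local rings over $B$, whose kernel $\mathbb C\epsilon$ is killed by the maximal ideal. We must lift to $R'$ any family over $R$ with closed fibre $(E,\nabla,l)$.

Choose a chart over $R$. The sets $U,V,W$ are also affine open in $X_{R'}$. So we can lift $h,A_U,A_V$ to $R'$ entry by entry, keeping (2). The lifts need not satisfy (3), but $\Phi=\epsilon\phi$ for some $\phi\in N(W)$ on $C$. We compute $\operatorname{Res}\operatorname{tr}\Phi$ term by term.

First, $\operatorname{Res}\operatorname{tr}A_V=0$, since $A_V$ is regular on $V$. Second, $\operatorname{Res}\operatorname{tr}A_U=\sum_j\operatorname{res}_D\nu_j$ by (2).

Third, $\operatorname{tr}(\mathrm dh\,h^{-1})=\mathrm d\log\det h$. At a point $p\notin V$, write $\det h=f\cdot(1+n)$, with $f\in\mathbb C((z))^\times$ and $n$ nilpotent. The form $\mathrm d\log(1+n)$ is exact, so the residue at $p$ is $\operatorname{ord}_pf$. This is the order at $p$ of the rational section $\det e'$ of $\det E$, which has no zeros or poles on $V$. These orders therefore sum to $d$.

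By the Fuchs relation (1),
$$\epsilon\operatorname{Res}\operatorname{tr}\phi=\operatorname{Res}\operatorname{tr}\Phi=-\sum_j\operatorname{res}_D\nu_j-d=0 .$$
Lemma 2(a) gives $\phi=\nabla u+a-b$. By (6), the substitution (5) makes $\Phi$ vanish. This is the required lift, so **$M$ is smooth over $B$.**

## 4. Dimension and nondegeneracy

Over any $R$, define a pairing of cocycles $\tau=(u,a,b)$ and $\tau'=(u',a',b')$ by
$$\omega(\tau,\tau')=\langle u,b'\rangle-\langle u',a\rangle=\tfrac12\langle u,a'+b'\rangle-\tfrac12\langle u',a+b\rangle.\tag{7}$$
The two expressions differ by $\frac12\langle u,\nabla u'\rangle+\frac12\langle u',\nabla u\rangle$, which is zero by (4). The second is visibly alternating. Up to the normalization of the trace, the first is the pairing of [IS] written on a cover by two sets.

If $\tau=(y-x,\nabla x,\nabla y)$ is trivial, then by (4)
$$\omega(\tau,\tau')=\langle y-x,b'\rangle+\langle x,\nabla u'\rangle=\langle y,b'\rangle-\langle x,a'\rangle=0 .$$
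So $\omega$ is defined on cocycles modulo trivial cocycles.

Return to the closed point of §3. The frames of a chart lift to any first-order deformation, with $e$ remaining adapted, because $U$ and $V$ are affine. Automorphisms of $(E,\nabla,l)$ lift too, being scalars. By (5) and (6), the tangent space of $M/B$ at this point is therefore
$$\Theta=\{\text{cocycles}\}/\{\text{trivial cocycles}\}.$$

The maps $c\mapsto(0,c,c)$ and $(u,a,b)\mapsto[u]$ give an exact sequence
$$0\longrightarrow L\longrightarrow\Theta\longrightarrow\ker\nabla_1\longrightarrow0 .$$
Indeed, $u$ extends to a cocycle exactly when $\nabla_1[u]=0$. If $[u]=0$, subtracting a trivial cocycle makes $u=0$, and then $a$ and $b$ glue to a global section $c$. Finally, $(0,c,c)$ is trivial exactly when $c\in\nabla H^0(P)$.

Now (7) gives
$$\omega\big((u,a,b),(0,c,c)\big)=\langle u,c\rangle .$$
By Lemma 2(b), $L$ is thus isotropic, and $\omega$ pairs it perfectly with $\Theta/L$. A vector in the kernel of $\omega$ is orthogonal to $L$, so it lies in $L$. It is also orthogonal to $\Theta/L$, so it is zero.

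Hence **$\omega$ is nondegenerate**. By Riemann–Roch,
$$\dim\Theta=2\dim L=2-2\chi(P)=2r^2(g-1)+m\,r(r-1)+2 .$$

## 5. The global form and its closedness

Let $T=\operatorname{Spec}R\to M$ be étale and carry a universal family. After shrinking $T$, choose a chart. For a vector field $\xi$ on $T/B$, put
$$\tau_\xi=\big(\xi(h)h^{-1},\ \xi(A_U),\ \xi(A_V)\big).$$
Since $\xi$ kills the $\nu_j$, differentiating (2) shows that $\xi(A_U)\in N(U)$. Differentiating (3) shows, by (6), that $\tau_\xi$ is a cocycle. At each closed point it represents the tangent vector $\xi$.

As $T$ is smooth over $B$, the rule $(\xi,\eta)\mapsto\omega(\tau_\xi,\tau_\eta)$ defines an algebraic relative 2-form $\omega$ on $T$. It is nondegenerate by §4.

**Independence of the chart.** Replacing the frames by $ek$ and $e'k'$ adds to $\tau_\xi$ the trivial cocycle with $x=\xi(k)k^{-1}$ and $y=\xi(k')k'^{-1}$. So it does not change $\omega$. Neither does shrinking the cover.

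Given two charts with covers $U_i,V_i$ $(i=1,2)$ and a closed point $t$, Lemma 1 provides a third with $X_t\setminus V_i\subset U$ and $X_t\setminus U_i\subset V$ for both $i$. Then $U\cap U_i$ and $V\cap V_i$ cover $X_T$ after shrinking $T$ around $t$. So the third chart gives the same form as each of the first two.

Thus $\omega$ depends only on the isomorphism class of the family. It is compatible with étale pullback, so it descends to $M$.

**Closedness.** Let $\delta$ be the exterior derivative of $T/B$. We treat functions and 1-forms along the curve as coefficients, so all wedge products and signs refer to $T$ alone. In local étale coordinates $s_i$ on $T/B$ we have $\delta=\sum_i\delta s_i\wedge\partial_{s_i}$. Hence $\delta$ commutes with $\operatorname{Res}$.

Put $\theta=\delta h\,h^{-1}$ and $\bar\theta=h^{-1}\delta h=h^{-1}\theta h$. The Maurer–Cartan equations and the cocycle condition read
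$$\delta\theta=\theta^2,\qquad\delta\bar\theta=-\bar\theta^2,\qquad h\,\delta A_V\,h^{-1}-\delta A_U=\nabla\theta .$$
The second expression in (7) says that
$$2\omega=\operatorname{Res}\operatorname{tr}\big(\theta\wedge\delta A_U+\bar\theta\wedge\delta A_V\big).\tag{8}$$
Therefore
$$\begin{aligned}2\,\delta\omega&=\operatorname{Res}\operatorname{tr}\big(\theta^2\wedge\delta A_U-\bar\theta^2\wedge\delta A_V\big)\\&=-\operatorname{Res}\operatorname{tr}\big(\theta^2\wedge\nabla\theta\big)=-\tfrac13\operatorname{Res}\,\mathrm d\operatorname{tr}\theta^3=0 .\end{aligned}\tag{9}$$
The third equality uses $\mathrm d\operatorname{tr}=\operatorname{tr}\nabla$, the Leibniz rule, and the fact that a cyclic permutation of three 1-forms is even.

So **$\omega$ is closed**, and the Theorem is proved. ∎

## Appendix. Existence of the moduli scheme

This appendix is needed only by a reader who does not grant the existence of the scheme that the main theorem of [IS] concerns. The idea of viewing parabolic connections as $\Lambda$-modules is known; for the logarithmic case see [AY, §5].

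Write $D=D_1\sqcup\dots\sqcup D_n$. Fix rational weights $0<\alpha^{(i)}_1<\dots<\alpha^{(i)}_r<1$, all distinct. For a subbundle $F\subset E$ put
$$\operatorname{pdeg}F=\deg F+\sum_{i,j}\alpha^{(i)}_j\operatorname{length}\frac{F|_{D_i}\cap l_{j-1}}{F|_{D_i}\cap l_j}.$$
A parabolic connection is *$\boldsymbol\alpha$-stable* if $\operatorname{pdeg}F/\operatorname{rk}F<\operatorname{pdeg}E/r$ for every $\nabla$-invariant subbundle $0\ne F\subsetneq E$.

**Proposition.** *The $\boldsymbol\alpha$-stable parabolic connections are simple. They have a moduli scheme in the sense of §1, quasi-projective over $B$.*

We use Simpson's theorem [Si, Theorem 4.7] in the following form. Let $\Lambda=\bigcup\Lambda_i$ be a filtered sheaf of rings on $X$, with $\mathcal O_B$ central, $\Lambda_0=\mathcal O_X$ and $[\Lambda_i,\mathcal O_X]\subset\Lambda_{i-1}$. Suppose that $\operatorname{gr}\Lambda$ has coherent graded pieces and is generated in degree one. Consider $\Lambda$-modules that are vector bundles of given rank and degree, and are fibrewise slope-stable with respect to $\Lambda$-submodules. The étale sheafification of their moduli functor is represented by a quasi-projective $B$-scheme.

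*Proof of the Proposition.* Let $q$ be a common denominator of the weights. Let $\mathcal A\subset\operatorname{Mat}_q(\mathcal O_X)$ consist of the matrices that are upper triangular modulo $D$. Let $\Lambda$ be the ring of matrix differential operators generated by $\mathcal A$ and the scalar vector fields $T_{X/B}(-D)$. Locally $\Lambda=\bigoplus_i\mathcal Av^i$, where $v$ generates $T_{X/B}(-D)$. The filtration $\Lambda_0=\mathcal O_X$, $\Lambda_i=(\mathcal A+T_{X/B}(-D))^i$ satisfies Simpson's conditions.

The diagonal idempotents split an $\mathcal O$-locally free $\Lambda$-module as $\bigoplus_{k=1}^qE_k$. The other entries of $\mathcal A$ give maps between the summands, and these are isomorphisms off $D$. Such a module is therefore the same as a connection $(E,\nabla)$ with poles on $D$, together with a chain of $\nabla$-invariant locally free subsheaves
$$E=E_1\supset\dots\supset E_q\supset E_{q+1}:=E(-D).$$
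The inclusions remain injective on fibres, so the quotients are flat over the base.

A flag $l$ defines such a chain. Let $E_k$ consist of the sections whose restriction to $D_i$ lies in $l_j$ whenever $q\alpha^{(i)}_j<k$. The chains arising in this way are those for which $E_k/E_{k+1}$ is a line bundle on $D_i$ when $k=q\alpha^{(i)}_j$, and is zero for all other $k$. By flatness this is an open condition on the base. The requirement that the exponents be the $\nu_j$ is then a closed condition.

On a fibre, the saturated $\Lambda$-submodules are the sums $\bigoplus_k(F\cap E_k)$, with $F\subset E$ an invariant subbundle. Such a sum has rank $q\operatorname{rk}F$ and degree
$$q\deg F(-D)+\sum_{k=1}^qk\cdot\operatorname{length}\frac{F\cap E_k}{F\cap E_{k+1}}=q\,(\operatorname{pdeg}F-m\operatorname{rk}F).$$
So $\boldsymbol\alpha$-stability is exactly stability of the $\Lambda$-module, and it implies simplicity.

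The locally closed conditions above descend from the étale-local universal families to a locally closed subscheme of Simpson's scheme. This subscheme is the required $M$. Since it represents the sheafified functor, it is also the coarse moduli scheme. ∎
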